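\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\frn}{\mathfrak{n}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Non-Abelian Holonomy from Cotangent Bundles]{Cotangent Bundles and Flat
Homogeneous Spaces with Non-Abelian Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Baues and Globke that a flat
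homogeneous pseudo-Riemannian manifold can have non-abelian linear holonomy,
with an incomplete example in the least possible dimension $8$ and a complete
example in dimension $14$. Both examples are quotients of cotangent bundles,
and their homogeneity is read off from the multiplication in the exterior
algebra of $\RR^2$. We also give short proofs that no compact example exists
and that $14$ is the least dimension of a complete one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat pseudo-Riemannian homogeneous space is a connected flat
pseudo-Riemannian manifold with a transitive group of isometries. The theory
of these spaces goes back to Wolf \cite{Wolf} in the complete case, and Duncan
and Ihrig \cite{DI} carried his methods over to incomplete spaces. The
holonomy groups which occur are nilpotent of class at most two. Baues
\cite{Baues} found compact spaces with non-abelian fundamental group. Whether
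the \emph{linear} holonomy group can be non-abelian was then decided in
\cite{BG}:

\begin{mainthm}[Baues and Globke]\
\begin{enumerate}
\item There exist an incomplete flat homogeneous manifold $U/\Gamma_1$, with
$U$ an open domain in $\RR^{4,4}$, and a complete flat homogeneous manifold
$\RR^{7,7}/\Gamma_2$, such that each $\Gamma_i$ is isomorphic to the integral
Heisenberg group and is mapped injectively to its linear part. In particular,
both have non-abelian linear holonomy.
\item A flat homogeneous manifold with non-abelian linear holonomy is
non-compact and has dimension at least $8$.
\end{enumerate}
\end{mainthm}

Globke later showed that the signature $(r,s)$ in (2) satisfies $r,s\geq 4$
\cite{Globke_suppl}, and that $r,s\geq 7$ if the manifold is complete
\cite{Globke_hol}.

The only earlier proof of (1) that we know of is the one in \cite{BG}. There,
the generators are given as explicit matrices, together with families of
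infinitesimal isometries in $8$ and $14$ parameters which have to be checked to
commute with them. Algebraic groups are then used to show that the open orbit
is invariant in the first case and is the whole space in the second, and
properness is deduced from a separate criterion. The dimension bounds in
\cite{BG,Globke_hol,Globke_suppl} rest on a normal form for the holonomy in a
Witt basis. The compact case in \cite{BG} uses Marsden's completeness theorem
and the theory of flat biinvariant metrics.

The proof in this note needs none of these tools. We realize the real
Heisenberg group $N$ inside the exterior algebra $\Lambda$ of $\RR^2$, let it
act by left multiplication, and take
\[
\RR^{4,4}=T^*\Lambda,\qquad \RR^{7,7}=T^*(N\times\Lambda).
\]
Right multiplications move the base point. The components of the invariant
forms $\bar a\,db-d\bar a\,b$ move the points of a fiber. The action is proper
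because there is an equivariant projection to $N$. Part (2) comes down to a
rank count and the fact that a function on a compact manifold has a critical
point. With little extra work we obtain Globke's bound $r,s\geq7$, and we
realize every finitely generated torsion-free 2-step nilpotent group as a
linear holonomy group.

The geometric ingredients are known. The metric on the cotangent bundle is the
Riemann extension of Patterson and Walker \cite{PW}, and the two kinds of
isometries we use are standard, see \cite{HSSTZ}. Aubert and Medina \cite{AM}
constructed flat left-invariant metrics on cotangent bundles of affine Lie
groups. Closest to our construction are the quotients of
$T^*N=N\ltimes\frn^*$ in \cite{Baues} and \cite{Globke_hol}, which have
non-abelian fundamental group but abelian linear holonomy. The description of a
2-step nilpotent group as $1+\frn$ in an associative algebra appears in this
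context in \cite[Section 4]{Globke_geom}. What we add is the passage from the
base $N$ to the bases $\Lambda$ and $N\times\Lambda$. It makes the linear part
of the action faithful and still leaves enough invariant forms.

\section{Preliminaries}
\label{sec_prelim}

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\RR^{r,s}$ and
$A^*$ for the adjoint of an endomorphism $A$. The isometry $x\mapsto x+Ax+v$ is
denoted by $\gamma=(I+A,v)$, and $\hol(\gamma)=I+A$ is its linear part.

A connected flat manifold $M$ of signature $(r,s)$ has a development map
$\dev:\tilde M\to\RR^{r,s}$. This is a local isometry, equivariant for a
homomorphism $\pi_1(M)\to\Iso(\RR^{r,s})$, and it is bijective if $M$ is
complete. If $\Gamma$ is the image of this homomorphism, then $\hol(\Gamma)$ is
the \emph{linear holonomy group} of $M$. The lift to $\tilde M$ of a Killing
field of $M$ is the pullback of a $\Gamma$-invariant Killing field of
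$\RR^{r,s}$. If $M$ is homogeneous, such fields therefore span the tangent
space at every point of $\dev(\tilde M)$. So the centralizer of $\Gamma$ in
$\Iso(\RR^{r,s})$ has an open orbit. If $M$ is also complete, then all its
orbits are open, and it is transitive.

The following identities are due to Wolf \cite{Wolf}; for open orbits see
\cite{DI,Baues}. We include a proof.

\begin{lem}\label{lem_wolf}
Suppose that the centralizer of $\Gamma\leq\Iso(\RR^{r,s})$ has an open orbit,
and let $(I+A,v)$, $(I+B,w)$, $(I+C,u)$ be elements of $\Gamma$. Then
\begin{enumerate}
\item $A^*=-A$, $A^2=0$ and $Av=0$,
\item $AB=-BA$ and $Aw=-Bv$,
\item $ABC=0$ and $ABu=0$.
\end{enumerate}
\end{lem}
\begin{proof}
If an isometry $g$ commutes with $\gamma=(I+A,v)$, then $\hol(g)$ takes the
displacement $\gamma x-x=Ax+v$ at $x$ to the displacement at $gx$. So the
polynomial $\langle Ax+v,Bx+w\rangle$ is constant on the open orbit, hence
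everywhere. This means
\[
A^*B+B^*A=0,\qquad A^*w+B^*v=0.
\]
In particular $A^*A=0$, so that $(I+A)^*(I+A)=I$ gives $A^*=-A$. Now (2)
follows, and the rest of (1) is a special case of (2).

View affine maps as matrices of size $r+s+1$. By (2), any two matrices of the
form $\gamma-I$ with $\gamma\in\Gamma$ anticommute. If $X,Y,Z$ are of this
form, then so is $X+Y+XY$. Hence $Z$ anticommutes with $XY$. It also commutes
with $XY$, because it anticommutes with both factors. So $XYZ=0$, which is (3).
\end{proof}

Part (2) of the theorem is derived from this lemma in sections
\ref{sec_compact} and \ref{sec_bounds}. Part (1) is proved in sections
\ref{sec_cotangent} and \ref{sec_examples}, which do not use the lemma and may
be read first.

\section{Compact Spaces}
\label{sec_compact}

\begin{thm}\label{thm_compact}
The linear holonomy group of a compact flat homogeneous manifold $M$ is
abelian.
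\end{thm}
\begin{proof}
Let $I+A,I+B\in\hol(\Gamma)$ and $y\in\RR^{r,s}$. The linear function
$f(x)=\langle ABx,y\rangle$ is $\Gamma$-invariant by Lemma \ref{lem_wolf}\,(3).
So $f\circ\dev$ descends to $M$, where it has a critical point. As $\dev$ is a
local diffeomorphism, $f$ has a critical point too, and thus $f=0$. Hence
$AB=0=BA$.
\end{proof}

\section{Dimension Bounds}
\label{sec_bounds}

\begin{lem}\label{lem_rank}
Let $A,B$ be skew-adjoint endomorphisms of $\RR^{r,s}$ with $A^2=B^2=0$ and
$AB=-BA\neq0$. Then $r,s\geq4$.
\end{lem}
\begin{proof}
Since $(AB)^*=BA=-AB$, the rank of $AB$ is even, so it is at least $2$. The
restriction of $B$ to $\im A$ has image $\im AB$, and its kernel contains
$\im AB$. Hence $\dim\im A\geq4$. Finally, $\im A$ is totally isotropic because
$A^*A=0$.
\end{proof}

\begin{thm}\label{thm_eight}
If the centralizer of $\Gamma\leq\Iso(\RR^{r,s})$ has an open orbit and
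$\hol(\Gamma)$ is non-abelian, then $r,s\geq4$. In particular, $r+s\geq8$.
\end{thm}
\begin{proof}
Choose $(I+A,v),(I+B,w)\in\Gamma$ with $AB\neq BA$. By Lemma \ref{lem_wolf},
the pair $A,B$ satisfies the assumptions of Lemma \ref{lem_rank}.
\end{proof}

This proves part (2) of the theorem. The bound for complete manifolds is not
needed below. It is obtained in \cite{Globke_hol} by a case analysis of block
matrices, but it also follows from Lemma \ref{lem_rank} after splitting off a
subspace of signature $(3,3)$. The dual triples in the proof are analogous to
those in the butterfly algebra of \cite[Section 5]{Globke_geom}.

\begin{thm}[Globke]\label{thm_fourteen}
If the centralizer of $\Gamma\leq\Iso(\RR^{r,s})$ is transitive and
$\hol(\Gamma)$ is non-abelian, then $r,s\geq7$.
\end{thm}
\begin{proof}
Choose $(I+A,v)$ and $(I+B,w)$ as before. By Lemma \ref{lem_wolf}, their
commutator is $(I+2AB,2Aw)$. Its fixed point set is a proper subset invariant
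under the centralizer, so it is empty. Thus
$Aw\notin\im AB=(\ker AB)^\perp$, and there is a vector $z$ with $ABz=0$ and
$\langle Aw,z\rangle=1$.

The span $P$ of $Bz,Az,Aw$ is annihilated by $A$ and $B$ and lies in
$\im A+\im B$, so it is totally isotropic. Skew-adjointness and the relations
$Av=Bw=0$, $Bv=-Aw$ now show that the vectors
\[
v,\ w,\ z,\ Bz,\ -Az,\ Aw
\qquad\text{have Gram matrix}\qquad
\begin{pmatrix} * & I_3\\ I_3 & 0\end{pmatrix}.
\]
So their span $W$ is non-degenerate of signature $(3,3)$. Both $A$ and $B$ map
$W$ into $P$. Hence they preserve $W$ and $W^\perp$, and $AB$ vanishes on $W$.
Then $AB\neq0$ on $W^\perp$, and Lemma \ref{lem_rank} gives $r-3\geq4$ and
$s-3\geq4$.
\end{proof}

\section{Homogeneous Quotients of Cotangent Bundles}
\label{sec_cotangent}

Let $E$ be an affine space of dimension $n$ with translation space $V$. The
quadratic form $(v,\xi)\mapsto\xi(v)$ on $V\oplus V^*$ makes $T^*E=E\times V^*$
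a copy of $\RR^{n,n}$. We use two kinds of isometries of this space.

First, an affine automorphism $\varphi$ of $E$ with linear part $L$ lifts to
the isometry
\[
\hat\varphi(p,\xi)=(\varphi(p),\ \xi\circ L^{-1}).
\]
Lifting is a group homomorphism, so every affine action on $E$ induces an
isometric action on $T^*E$.

Second, call a 1-form $\beta:E\to V^*$ a \emph{Killing 1-form} if it is an
affine map whose linear part $S$ satisfies $(Sv)(v)=0$ for all $v\in V$. Then
\[
\tau_\beta(p,\xi)=(p,\ \xi+\beta_p)
\]
is an isometry, since $(\xi+Sv)(v)=\xi(v)$. It commutes with $\hat\varphi$ if
$\beta_{\varphi(p)}\circ L=\beta_p$ for all $p$, that is, if
$\varphi^*\beta=\beta$. The Killing 1-forms make up a vector space, which
contains $df$ and $f\,dh-h\,df$ for all affine functions $f,h$ on $E$.

\begin{prop}\label{prop_cotangent}
Let a Lie group $N$ act affinely on $E$, preserving a convex open set $D$, and
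let $p\in D$. Assume that
\begin{enumerate}
\item[(a)] the affine automorphisms of $E$ which preserve $D$ and commute with
$N$ act transitively on $D$,
\item[(b)] the values at $p$ of the $N$-invariant Killing 1-forms span $V^*$,
\item[(c)] there is a continuous map $\pi:D\to N$ with $\pi(gq)=g\pi(q)$ for all
$g\in N$, $q\in D$.
\end{enumerate}
Then, for every discrete subgroup $\Gamma\leq N$, the quotient $T^*D/\Gamma$ is
a flat homogeneous manifold of signature $(n,n)$ with fundamental group
$\Gamma$. It is complete if and only if $D=E$.
\end{prop}
\begin{proof}
Regard $\pi$ as a map on $T^*D=D\times V^*$. If $\gamma x=y$, then
$\gamma=\pi(y)\pi(x)^{-1}$. So $\Gamma$ acts freely, and for compact $K$ only
finitely many $\gamma\in\Gamma$ satisfy $\gamma K\cap K\neq\emptyset$. Hence
$T^*D/\Gamma$ is a flat manifold whose universal cover is the convex set
$T^*D$. The geodesics of $T^*D$ are straight lines, so completeness means
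$D=E$.

The lifts of the maps in (a) take any point of $T^*D$ into the fiber over $p$.
The maps $\tau_\beta$, with $\beta$ as in (b), act transitively on this fiber.
All these isometries of $T^*D$ commute with $\Gamma$, so they descend to the
quotient.
\end{proof}

\section{Examples}
\label{sec_examples}

Let $\Lambda$ be the exterior algebra of $\RR^2$. It has a basis $1,i,j,k$ with
$i^2=j^2=0$ and $ij=-ji=k$. We write $\Lambda=\RR\oplus\frn$, where the ideal
$\frn$ is spanned by $i,j,k$. Then
\begin{equation}\label{eq_rules}
XY=-YX\qquad\text{for all } X,Y\in\frn.
\end{equation}
Define a conjugation by $\overline{t+X}=t-X$, as for quaternions. By
\eqref{eq_rules},
\[
\overline{ab}=\bar b\,\bar a\quad\text{for } a,b\in\Lambda,
\qquad
\bar g g=1\quad\text{for } g\in N:=1+\frn.
\]
So the affine hyperplane $N$ is a group. Let $\Gamma\leq N$ be generated by
$1+i$ and $1+j$. Their commutator $1+2k$ is central, so the elements of
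$\Gamma$ are
\[
(1+i)^l(1+j)^m(1+2k)^n=1+li+mj+(lm+2n)k,\qquad l,m,n\in\ZZ.
\]
Thus $\Gamma$ is discrete, and it is the integral Heisenberg group.

\begin{lem}\label{lem_forms}
Let $N$ act affinely on $E$, and let $a,b:E\to\Lambda$ be affine maps which are
equivariant for left multiplication by $N$. Then the components of the
$\Lambda$-valued form
\[
\omega(a,b)=\bar a\,db-(d\bar a)\,b
\]
are $N$-invariant Killing 1-forms.
\end{lem}
\begin{proof}
The pullback by $g\in N$ is
$\bar a\,\bar g g\,db-(d\bar a)\,\bar g g\,b=\omega(a,b)$. Write
$a=\sum a_\mu e_\mu$ and $b=\sum b_\nu e_\nu$ in a basis of $\Lambda$. The
functions $a_\mu,b_\nu$ are affine, and
\[
\omega(a,b)=\sum_{\mu,\nu}(a_\mu\,db_\nu-b_\nu\,da_\mu)\,\bar e_\mu e_\nu.
\qedhere
\]
\end{proof}

\begin{example}\label{example1}
Let $N$ act on $E=\Lambda$ by left multiplication. Write $a=t+X$ for the
variable point of $\Lambda$, let $D$ be the half-space $t>0$, and let $p=1$.
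The conditions of Proposition \ref{prop_cotangent} hold:
\begin{enumerate}
\item[(a)] The set $D=\RR_{>0}N$ is a group. Its right multiplications are
linear, commute with $N$ and act transitively on $D$.
\item[(b)] At $p$ we have $\omega(a,a)=da-d\bar a=2\,dX$. The components of
this form and the invariant form $dt$ span $\Lambda^*$.
\item[(c)] Take $\pi(a)=a/t$.
\end{enumerate}
\end{example}

\begin{example}\label{example2}
Let $N$ act on the seven-dimensional affine space $D=E=N\times\Lambda$ by
$g(a,b)=(ga,gb)$, and let $p=(1,0)$. Again the conditions hold:
\begin{enumerate}
\item[(a)] For $(h,c)\in E$, the affine automorphism $(a,b)\mapsto(ah,\,b+ac)$
commutes with $N$ and takes $p$ to $(h,c)$.
\item[(b)] At $p$ we have $\omega(a,a)=2\,da$ and $\omega(a,b)=db$. The
components of these forms span $(\frn\oplus\Lambda)^*$.
\item[(c)] Take $\pi(a,b)=a$.
\end{enumerate}
\end{example}

\begin{cor}\label{cor_examples}
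The quotient $T^*D/\Gamma$ is a flat homogeneous manifold, which is incomplete
of signature $(4,4)$ in Example \ref{example1} and complete of signature
$(7,7)$ in Example \ref{example2}. In both cases $\hol$ is injective on
$\Gamma$, so the linear holonomy group is the integral Heisenberg group.
\end{cor}
\begin{proof}
The first assertion is Proposition \ref{prop_cotangent}. In both examples,
$\Lambda$ is a summand of $V\oplus V^*$ on which the linear part of
$\gamma\in\Gamma$ acts by left multiplication. It takes $1$ to $\gamma$, and so
it determines $\gamma$.
\end{proof}

This proves part (1) of the theorem, with a half-space as the domain $U$. It
also shows that the bounds in Theorems \ref{thm_eight} and \ref{thm_fourteen}
are attained.

\begin{remark}
Let $\Gamma$ be any finitely generated torsion-free 2-step nilpotent group, of
rank $m$. By Malcev's theorem \cite[Chapter II]{Raghunathan}, it is a lattice
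in a simply connected 2-step nilpotent Lie group $N$ of dimension $m$. The
product $XY=\frac12[X,Y]$ on the Lie algebra $\frn$ of $N$ satisfies
\eqref{eq_rules}, and it is associative because all triple products vanish.
Adjoin a unit to obtain $\Lambda=\RR\oplus\frn$. Then $N\cong1+\frn$ by the
Baker--Campbell--Hausdorff formula, and Lemma \ref{lem_forms} and both examples
carry over with only the dimensions changed. So $\Gamma$ is both the
fundamental group and the linear holonomy group of an incomplete flat
homogeneous manifold of signature $(m+1,m+1)$, and of a complete one of
signature $(2m+1,2m+1)$. This complements \cite{Globke_hol}, where $\Gamma$ is
realized as a fundamental group in signature $(m,m)$ with abelian linear
holonomy.
\end{remark}

\end{document}
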